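\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Duality and product formulas for generalised Macdonald-Mehta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the generalised Macdonald-Mehta integral of every real Baker-Akhiezer arrangement, without using any classification. We show that the value of the Baker-Akhiezer function at the origin is, up to sign, a convergent positive Gaussian integral, and that it equals a finite product determined by the Hilbert series of quasi-invariant differential forms. We extend the integral identity of Feigin, Halln\"as and Veselov to configurations with non-integer multiplicities, and we compute the integrals for the three exceptional deformed root systems, which they left open.
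\end{abstract}

\maketitle

\section{Introduction}

The Gaussian moments of the discriminant of a finite Coxeter group are governed by the degrees $d_j$ of its basic invariants. If $(\alpha,\alpha)=2$ for all roots and $d\gamma(x)=(2\pi)^{-n/2}e^{-x^2/2}dx$, then
\begin{equation}\label{MM}
\int_{\R^n}\prod_{\alpha\in R_+}|(\alpha,x)|^{2k}d\gamma(x)=\prod_{j=1}^n\frac{\Gamma(1+kd_j)}{\Gamma(1+k)}.
\end{equation}
This generalisation of Mehta's integral was conjectured by Macdonald \cite{Mac82}. It was proved by Opdam \cite{Opd89,Opd93} and later, uniformly, by Etingof \cite{Eti10}.

Feigin, Halln\"as and Veselov \cite{FHV13} took up the same question for real arrangements $\A$ that admit a rational Baker-Akhiezer function $\phi(x,\lambda)$. Put $A_m(x)=\prod_{\alpha\in\A}(\alpha,x)^{m_\alpha}$ and $|m|=\sum m_\alpha$. They proved an integral identity for $\phi$ and deduced that
\begin{equation}\label{FHV}
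\phi(0,0)^{-1}=\int_{i\xi+\R^n}\frac{d\gamma(x)}{A_m(x)^2},
\end{equation}
provided that $\phi(0,0)\neq0$. They then computed this integral, one family at a time, for the known arrangements and for the deformed root systems \cite{SV04} of types $A(n,m)$ and $BC(n,m)$. Baker-Akhiezer arrangements have not been classified, and to our knowledge no general formula has been available. Even $\phi(0,0)\ne0$ remains a hypothesis in the later work \cite{FHV21}.

Our main result is that for \emph{every} real Baker-Akhiezer arrangement
\begin{equation}\label{main}
(-1)^{|m|}\phi(0,0)=\int_{\R^n}A_m(x)^2d\gamma(x)=\prod_{\alpha\in\A}(\alpha,\alpha)^{m_\alpha}\prod_{j\ge1}j^{\,g_j}.
\end{equation}
Here the integers $g_j$ are the coefficients of
\begin{equation}\label{G}
G(t)=\sum_{j\geq1}g_jt^j=\frac{nt}{1-t}+\sum_{k=1}^n(-1)^kk\,P_k(t),
\end{equation}
where $P_k$ is the Hilbert series of the quasi-invariant $k$-forms. We prove that $G$ is a polynomial, so the product is finite. In particular $\phi(0,0)$ never vanishes and \eqref{FHV} always holds.

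The first equality in \eqref{main} was observed in \cite{FHV13} for Coxeter groups by comparing explicit values. We derive it in Section \ref{secD} from a duality formula valid for arbitrary real arrangements. That formula has the shape of a twisted period relation \cite{CM95}. Its proof is close in spirit to the work of Pillai and Meng on ratios of Gaussian variables \cite{PM16}. Related sums over chambers, taken at critical points, appear in \cite{AF00,MO26}.

The second equality is proved in Section \ref{secP} by viewing the product as an analytic torsion. We adapt the variation formula of Ray and Singer \cite{RS71} and the anomaly formulas of Bismut and Zhang \cite{BZ92} and of Burghelea and Haller \cite{BH07} from closed manifolds to the contour $i\xi+\R^n$. Determinants of cohomology were used for the finite field analogue of \eqref{MM} by Denef and Loeser \cite{DL98}.

We also allow arbitrary multiplicities on a Coxeter subsystem $R$, as Berest and Chalykh do in \cite{BC23}. In Section \ref{secI} we extend the integral identity of \cite{FHV13} to this setting, for generic multiplicities. For type $A(n,m)$, see the earlier results of Halln\"as \cite{Hal22}. In Section \ref{secE} we evaluate the integrals for the exceptional systems $D(2,1;\lambda)$, $G(1,2)$ and $AB(1,3)$. For example, the integral singled out in \cite[Section 7]{FHV13} is
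\begin{multline}\label{D21}
\int_{i\xi+\R^3}\frac{\prod_{j=1}^3x_j^{-2m_j}e^{-x_j^2/\lambda_j}}{\prod_{\pm,\pm}(x_1\pm x_2\pm x_3)^2}\,dx\\
=\frac{\pi^3e^{-\pi i(m_1+m_2+m_3)}}{\Lambda(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)}\prod_{j=1}^3\frac{\lambda_j^{1/2-m_j}}{\Gamma(m_j+\frac12)}.
\end{multline}
Here $\lambda_j>0$, $\Lambda=\lambda_1+\lambda_2+\lambda_3$, $m_j=\Lambda/(2\lambda_j)-1$, the vector $\xi$ is generic with positive coordinates, and the branches are principal.

\section{Baker-Akhiezer functions and duality formula}\label{secD}

Let $\A$ be a finite set of pairwise non-collinear vectors in $\R^n$ with multiplicities $m_\alpha$, for the moment complex. We write $\Pi_\alpha$ for the hyperplane $(\alpha,x)=0$ and $s_\alpha$ for the reflection in it. Given a chamber $C$, take $\xi\in C$ and let $\epsilon_\alpha$ be the sign of $(\alpha,\xi)$. On $i\xi+\R^n$ the numbers $-i\epsilon_\alpha(\alpha,x)$ have positive real part. Using principal branches, we define
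\begin{gather*}
w_C(x)=\prod_{\alpha\in\A}\big(-i\epsilon_\alpha(\alpha,x)\big)^{-2m_\alpha},\qquad I_C=\int_{i\xi+\R^n}w_C\,d\gamma,\\
J_C=\int_C\prod_{\alpha\in\A}|(\alpha,x)|^{2m_\alpha}d\gamma,\qquad J_\A=\sum_CJ_C.
\end{gather*}
The integral $I_C$ is independent of $\xi\in C$ and entire in $m$. For integer multiplicities $w_C=(-1)^{|m|}A_m^{-2}$. Let $\mathcal D_\A$ be the interior of the set of $m$ for which $J_\A$ converges absolutely. By H\"older's inequality it is convex and contains every $m$ with all ${\rm Re}\,m_\alpha\ge0$. The $J_C$ are holomorphic on $\mathcal D_\A$.

\subsection{Duality formula}

\begin{theorem}\label{dual}
For any $\A$ and any $m\in\mathcal D_\A$, we have $\sum_CI_CJ_C=1$.
\end{theorem}

\begin{proof}
By analyticity we may assume that $m$ is small. Let $u,v$ be independent standard Gaussian vectors in $\R^n$. Put $\zeta=u+iv$ and $\theta_\alpha=\overline{(\alpha,\zeta)}/(\alpha,\zeta)$. The function
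$$
\Phi(q)=\mathbb E\prod_{\alpha\in\A}\left(\frac{1-q\theta_\alpha}{1+q\theta_\alpha}\right)^{2m_\alpha}
$$
is holomorphic for $|q|<1$, where each fraction has positive real part. The rotation $\zeta\mapsto e^{it}\zeta$ preserves the law of $\zeta$ and multiplies every $\theta_\alpha$ by $e^{-2it}$. Thus $\Phi$ is rotation invariant, and so $\Phi\equiv\Phi(0)=1$.

For $0\le q\le1$ we have $|1\pm q\theta_\alpha|\ge|1\pm\theta_\alpha|/2$. The integrand is therefore bounded by a multiple of $\prod|1-\theta_\alpha^2|^{-2|m_\alpha|}$. This is integrable for small $m$, since each $\theta_\alpha$ is uniform on the circle. Letting $q\uparrow1$, we get
$$
1=\mathbb E\prod_{\alpha\in\A}\left(\frac{i(\alpha,v)}{(\alpha,u)}\right)^{2m_\alpha}.
$$
For $v\in C$ the product equals $\prod|(\alpha,v)|^{2m_\alpha}$ times the boundary value $w_C(u)$. Finally $\mathbb E\,w_C(u)=I_C$, by dominated convergence as $\xi\to0$ in $C$.
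\end{proof}

\subsection{Admissible configurations}
We call $\A=R_+\sqcup\B$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item $R_+$ is a possibly empty set of positive roots of a finite reflection group $W$, which preserves $\pm\A$ and the multiplicities. The multiplicities on $R_+$ are real and belong to $\mathcal D_{R_+}$.
\item For every $\beta\in\B$ we have $m_\beta\in\mathbb N$ and
\begin{equation}\label{adm}
\sum_{\alpha\in\A\setminus\{\beta\}}\frac{m_\alpha(\alpha,\beta)^{2j-1}}{(\alpha,x)^{2j-1}}=0\quad\text{on }\Pi_\beta,\qquad j=1,\dots,m_\beta.
\end{equation}
\end{enumerate}
Grouping the terms by their poles, we see that \eqref{adm} holds separately for the vectors $\alpha$ in each plane through $\beta$. We put
$$
B(x)=\prod_{\beta\in\B}(\beta,x)^{m_\beta},\qquad N=\sum_{\beta\in\B}m_\beta,\qquad L=\Delta-\sum_{\alpha\in\A}\frac{2m_\alpha}{(\alpha,x)}\partial_\alpha.
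$$
A subscript $R$ refers to the configuration $R_+$ alone. Thus $J_R$ is a classical Macdonald-Mehta integral, and $J_R=1$ if $R$ is empty.

Recall \cite{CV90} that for $m_\alpha\in\mathbb N$ a Baker-Akhiezer function has the form $\phi=P(x,\lambda)e^{(x,\lambda)}$, with $P$ a polynomial whose highest term is $A_m(x)A_m(\lambda)$, and satisfies $\partial_\alpha^{2j-1}\phi=0$ on $\Pi_\alpha$ for $1\le j\le m_\alpha$. We use two known facts. If $\phi$ exists, then \eqref{adm} holds for all $\beta\in\A$ (see \cite{CFV99} and \cite[Section 1]{FJ14}), so $\A$ is admissible with $R$ empty. Moreover, $\phi$ is then given by Berest's formula \cite[Theorem 3.1]{CFV99}
\begin{equation}\label{Ber}
\phi(x,\lambda)=(2^NN!)^{-1}(L-\lambda^2)^N\big(B(x)^2e^{(x,\lambda)}\big),\qquad B=A_m,\quad N=|m|.
\end{equation}

We call a differential form $\omega$, regular at a generic point of $\Pi_\beta$, \emph{$\beta$-quasi-invariant} if $\omega-s_\beta^*\omega$ is divisible there by $(\beta,x)^{2m_\beta}$. For functions this is the usual condition on odd normal derivatives. Let $\mathcal P=\C[x]^W$, and let $Q\subset\mathcal P$ be the graded algebra of polynomials that are $\beta$-quasi-invariant for all $\beta\in\B$. It contains $B^2\mathcal P$. Let $\iota_j$ be contraction with $\partial_j$, and set
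$$
\delta=\sum_j\iota_j\big(\partial_j-2\partial_j\log A_m\big),
$$
so that $L=\delta d$ on functions.

\begin{lemma}\label{pres}
The operators $d$ and $\delta$ preserve $\beta$-quasi-invariance. Consequently $LQ\subset Q$.
\end{lemma}

\begin{proof}
Put $z=(\beta,x)/|\beta|$ and $\mu=m_\beta$. Condition \eqref{adm} says that the form $\eta=\sum_{\alpha\ne\beta}m_\alpha\,d\log(\alpha,x)$ is $\beta$-quasi-invariant. Contraction with $\eta$ therefore preserves $\beta$-quasi-invariance, and we may replace $\delta$ by $\delta_\beta=\sum\iota_j\partial_j-2\mu z^{-1}\iota_z$.

Both $d$ and $\delta_\beta$ commute with $s_\beta^*$, and they send invariant forms to regular ones. The anti-invariant part of a $\beta$-quasi-invariant form is $z^{2\mu}(za+dz\wedge b)$, with $a,b$ even in $z$ and free of $dz$. Both operators keep it divisible by $z^{2\mu}$; for $\delta_\beta$ this is because $(\partial_z-2\mu/z)z^{2\mu}=0$. Lastly, $L$ commutes with $W$, and $(\alpha,x)$ divides $\partial_\alpha q$ for $q\in\mathcal P$ and $\alpha\in R_+$.
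\end{proof}

Let $E$ be the Euler operator. Integration by parts shows that $E-L$ is symmetric for the pairing $\int_{i\xi+\R^n}pq\,w_C\,d\gamma$. Also $(E-L)e^{-L/2}=e^{-L/2}E$ on $Q$. Hence $e^{-L/2}q$ is orthogonal to $1$ if $q\in Q$ is homogeneous of positive degree. Equivalently,
\begin{equation}\label{mom}
\int_{i\xi+\R^n}q\,w_C\,d\gamma=I_C\langle q\rangle,\qquad \langle q\rangle:=(e^{L/2}q)(0),\quad q\in Q.
\end{equation}

\begin{theorem}\label{refl}
Let $\A$ be admissible, and put $c=\langle B^2\rangle=(2^NN!)^{-1}L^NB^2$. Then, for every chamber $C$,
$$
I_C=J_\A^{-1},\qquad c=(-1)^NJ_\A/J_R.
$$
\end{theorem}

\begin{proof}
For $R_+$ alone the contour integral is the same for all chambers, by symmetry. By Theorem \ref{dual} it equals $J_R^{-1}$. Taking $q=B^2$ in \eqref{mom} now gives $cI_C=(-1)^NJ_R^{-1}$. So $I_C$ does not depend on $C$, and we apply Theorem \ref{dual} to $\A$.
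\end{proof}

Formula \eqref{Ber} gives $\phi(0,0)=c$, and we obtain the first half of \eqref{main}.

\begin{corollary}\label{cor}
For every real Baker-Akhiezer arrangement,
$$
\phi(0,0)=\left(\int_{i\xi+\R^n}\frac{d\gamma(x)}{A_m(x)^2}\right)^{-1}=(-1)^{|m|}\int_{\R^n}A_m(x)^2d\gamma(x)\ne0.
$$
\end{corollary}

The hypothesis $\phi(0,0)\ne0$ can thus be deleted from \cite[Corollary 2.1, Theorem 3.1]{FHV13} and from \cite{FHV21}.

\section{Integral identity}\label{secI}

Let $\A$ be admissible. Consider the Dunkl operators $T_j$ of $W$ with parameters $-m_\alpha$, and the pairing $[p,q]=(p(T)q)(0)$ on polynomials. In this section we assume that the pairing is non-degenerate. This holds if $R$ is empty, and in general it excludes countably many hyperplanes in the space of multiplicities \cite{DJO94}. We have
\begin{equation}\label{Dunkl}
[p,q]=\big\langle e^{-L_R/2}p\cdot e^{-L_R/2}q\big\rangle_R,\qquad p,q\in\mathcal P.
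\end{equation}
This is Dunkl's formula \cite{Dun91} for non-negative parameters, and both sides are polynomial in the parameters.

Let $K=\sum K_j(x,\lambda)$ be the reproducing kernel of $[\cdot,\cdot]$, with $K_j$ of bidegree $(j,j)$. Its average $\mathcal J=\sum\mathcal J_j$ over $W$ is the generalised Bessel function. It reproduces $\mathcal P$ and satisfies $L_R\mathcal J=\lambda^2\mathcal J$. In analogy with \eqref{Ber}, define
$$
\phi(x,\lambda)=(2^NN!)^{-1}(L-\lambda^2)^N\big(B(x)^2\mathcal J(x,\lambda)\big).
$$

\begin{theorem}\label{ident}
The function $\phi$ is entire and symmetric in $x,\lambda$. It satisfies $L\phi=\lambda^2\phi$ and $\phi(0,0)=c$, and for every chamber $C$
$$
(-1)^NJ_R\int_{i\xi+\R^n}\phi(-ix,\lambda)\phi(ix,\mu)\,w_C(x)\,d\gamma(x)=e^{-(\lambda^2+\mu^2)/2}\phi(\lambda,\mu).
$$
\end{theorem}

For empty $R$ this is \cite[Theorem 2.1]{FHV13}.

\begin{proof}
Write ${\rm ad}\,X=LX-XL_R$ and $S=(2^NN!)^{-1}{\rm ad}^N(B^2)$, so that $\phi=\sum_jS\mathcal J_j$. The recursion $\big(j-\sum_{R_+}m_\alpha(1-s_\alpha)\big)K_j=(x,\lambda)K_{j-1}$ gives $|K_j|\le{\rm const}\cdot(2|x||\lambda|)^j/j!$. The coefficients of $S$ are rational with poles only on the $\Pi_\alpha$. So the series of polynomials $\sum S\mathcal J_j$ converges locally uniformly off the hyperplanes, hence everywhere, and it is majorised by an exponential in $|x|$ on the contour. We may therefore work with power series in $\lambda$ and $\mu$.

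Define a form on $Q$ by $(p,q)_\A=\langle e^{-L/2}p\cdot e^{-L/2}q\rangle$. By \eqref{mom} and the symmetry of $E-L$, different degrees are orthogonal. Also \eqref{mom} gives $\langle B^2g\rangle=c\langle g\rangle_R$ for $g\in\mathcal P$. Consider the map
$$
U=e^{L/2}B^2e^{-L_R/2}=\sum_{l\ge0}\frac{{\rm ad}^l(B^2)}{2^ll!}\colon\ \mathcal P\to Q,
$$
whose $l$-th term has degree $2N-2l$. By \eqref{Dunkl},
$$
(Ug,q)_\A=c\,\big[g,\,e^{L_R/2}e^{-L/2}q\big],\qquad g\in\mathcal P,\quad q\in Q.
$$
Since $c\ne0$, the form on $Q$ is non-degenerate. If $g$ is homogeneous of degree $j$, then $Ug$ is orthogonal to all elements of lower degree, so it has no components of lower degree. The vanishing of the term $l=N+1$ says that $LS=SL_R$ on $\mathcal P$, whence $L\phi=\lambda^2\phi$.

In degree $j$ we get $(Sg,q)_\A=c[g,q]$. Thus $\phi/c$ is the reproducing kernel of $Q$. In particular $\phi$ is symmetric and $\phi(0,0)=c$. As $e^{L/2}\phi=e^{\lambda^2/2}\phi$, we conclude that
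$$
\big\langle\phi(\cdot,\lambda)\phi(\cdot,\mu)\big\rangle=c\,e^{(\lambda^2+\mu^2)/2}\phi(\lambda,\mu).
$$
It remains to use \eqref{mom} and $cI_C=(-1)^NJ_R^{-1}$, and to replace $(\lambda,\mu)$ by $(-i\lambda,i\mu)$.
\end{proof}

\section{Macdonald-Mehta integrals -- Baker-Akhiezer arrangements}\label{secP}

In this section $\A$ is a real Baker-Akhiezer arrangement. Let $\Omega$ be the space of polynomial differential forms, graded by $\deg x_j=\deg dx_j=1$. Let $\Omega_Q\subset\Omega$ consist of the forms that are $\alpha$-quasi-invariant for all $\alpha\in\A$. It contains $A_m^2\Omega$, and by Lemma \ref{pres} it is preserved by $d$ and $\delta$. Let $P_k(t)$ be the Hilbert series of the $k$-forms in $\Omega_Q$, and define $G$ by \eqref{G}.

\subsection{Product formula}

\begin{theorem}\label{prod}
The series $G(t)$ is a polynomial with $G(1)=|m|$, and
$$
(-1)^{|m|}\phi(0,0)=\int_{\R^n}A_m(x)^2d\gamma(x)=\prod_{\alpha\in\A}(\alpha,\alpha)^{m_\alpha}\prod_{j\ge1}j^{\,g_j}.
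$$
In particular, for unit normals $\phi(0,0)$ is a rational number.
\end{theorem}

On the line, $G=t+t^3+\dots+t^{2m-1}$ lists the degrees missing from $Q$, and we recover $(2m-1)!!$. In higher dimension some $g_j$ may be negative. For the root system $A_2$ with $m=1$ one has
$$
P_0=\frac{1+2t^4+2t^5+t^9}{(1-t^2)(1-t^3)},\qquad P_2=\frac{t^5}{(1-t)^2},\qquad P_1=P_0+P_2-1
$$
(see \cite{FV02} for $P_0$; the last relation is the Poincar\'e lemma). So $G=2t+t^2+t^3-t^4$, and the theorem gives $2^3\cdot2\cdot3/4=2!\,3!$, in agreement with \eqref{MM}.

\subsection{Proof of Theorem \ref{prod}}
Fix $\xi\in C$ and parametrise the contour by $x=u+i\xi$, $u\in\R^n$. For $s\in\C$ put
$$
f=\sum_{\alpha}m_\alpha\log\big(-i\epsilon_\alpha(\alpha,x)\big),\quad F_s=\frac{x^2}4+sf,\quad I(s)=(2\pi)^{-n/2}\int e^{-2F_s}du.
$$
Then $I(0)=1$ and $I(1)=I_C$. The function $f$ grows logarithmically in $u$, and all its derivatives are bounded. Let $e_j$ be exterior multiplication by $du_j$. On $L^2$-forms on $\R^n$ consider
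$$
D=\sum_je_j(\partial_j+\partial_jF_s),\qquad D'=\sum_j\iota_j(-\partial_j+\partial_jF_s)
$$
and the Witten Laplacian
\begin{equation}\label{H}
H_s=DD'+D'D=-\Delta+V_s+2\sum_{i,j}(\partial_i\partial_jF_s)e_i\iota_j,
\end{equation}
where $V_s=(\nabla F_s)^2-\Delta F_s$. We write $H_s^{(k)}$ for its restriction to $k$-forms.

We first collect some standard consequences of perturbation theory \cite{Kato}. The operator $H_s$ differs from $H_{\rm osc}=-\Delta+u^2/4$ by a matrix function that is polynomial in $s$ and is $O(1+|u|)$ together with its derivatives. This perturbation maps the domain of $H_{\rm osc}^{(r+1)/2}$ boundedly into that of $H_{\rm osc}^{r/2}$, for all integers $r\ge0$. So $H_s$ is an entire family with compact resolvent, and for bounded $s$ its numerical range lies in a fixed sector $|\arg(z+{\rm const})|\le\pi/4$. The resolvent raises $r$ by $2$, and its $(n+1)$-st power is of trace class.

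It follows that $e^{-tH_s}$ and $fe^{-tH_s}$ are entire in $s$ in the trace norm. Since $H_s$ equals its transpose, $e^{-tH_s}$ has a Schwartz kernel, and it commutes with $D$ and $D'$. This justifies the manipulations with traces below.

\begin{lemma}\label{spec}
The eigenvalues of $H_1^{(k)}$ are integers $j\geq k$, and the algebraic multiplicity of $j$ is the coefficient of $t^j$ in $P_k$. The same holds for $H_0^{(k)}$ with $\Omega$ in place of $\Omega_Q$.
\end{lemma}

\begin{proof}
Conjugation by $e^{F_1}$ turns $D$ into $d$ and $D'$ into $\iota_E-\delta$. It therefore turns $H_1$ into $E-\mathcal L$, where $E$ acts by the degree and $\mathcal L=d\delta+\delta d$ preserves $\Omega_Q$ and lowers the degree by $2$. If $\omega\in\Omega_Q$ has degree $j$, then $e^{-F_1}e^{-\mathcal L/2}\omega$ is an eigenform with eigenvalue $j$.

These eigenforms span $e^{-F_1}\Omega_Q\supset A_me^{-x^2/4}\Omega$. This space is dense in $L^2$, because $A_me^{-x^2/4}$ has Gaussian decay and no zeros on the contour. Applying a Riesz projection to this dense span, we see that its finite-dimensional range is spanned by the eigenforms just listed. The case $s=0$ is the case of the empty arrangement.
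\end{proof}

Let $\mathsf N$ be the operator of form degree, and set
$$
\Theta_s(t)=-\Str\big(\mathsf Ne^{-tH_s}\big),\qquad h_s(t)=\Str\big(fe^{-tH_s}\big),
$$
where $\Str$ is the trace with sign $(-1)^k$ on $k$-forms. Lemma \ref{spec} gives
\begin{equation}\label{ThG}
\Theta_0(t)-\Theta_1(t)=G(e^{-t}).
\end{equation}

The function $\chi(z)=\exp\big(-\int_1^\infty e^{-tz}dt/t\big)$, ${\rm Re}\,z>0$, extends to an entire function. Its only zero is at the origin, where $\chi(z)\sim e^{\gamma_0}z$ with $\gamma_0$ Euler's constant. Since $\chi-1$ decays exponentially in the above sector, $\chi(\varepsilon H_s)-1$ is entire in $s$ in the trace norm for each $\varepsilon>0$. We may thus define a meromorphic function of $s$ by
$$
Z_\varepsilon(s)=\prod_{k=1}^n\Big(\det\chi\big(\varepsilon H_s^{(k)}\big)\Big)^{(-1)^{k-1}k}.
$$
Suppose that the spectra of the $H_s^{(k)}$, $k\ge1$, lie in the open right half-plane, as they do for $s=0,1$. Then Lidskii's theorem gives
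\begin{equation}\label{Z}
Z_\varepsilon(s)=\exp\Big(-\int_\varepsilon^\infty\Theta_s(t)\frac{dt}t\Big).
\end{equation}

\begin{lemma}\label{var}
We have $Z_\varepsilon(s)=Z_\varepsilon(0)\,I(s)\exp\big(2\int_0^sh_\sigma(\varepsilon)d\sigma\big)$.
\end{lemma}

\begin{proof}
Note that $\partial_sD=[D,f]$ and $\partial_sD'=-[D',f]$, while $[\mathsf N,D]=D$ and $[\mathsf N,D']=-D'$. By Duhamel's formula and the cyclicity of the supertrace,
\begin{align*}
\partial_s\Theta_s(t)&=t\Str\big(\mathsf N\,(\partial_sH_s)\,e^{-tH_s}\big)=-t\Str\big((D'[D,f]+D[D',f])e^{-tH_s}\big)\\
&=-2t\Str\big(fH_se^{-tH_s}\big)=2t\,\partial_th_s(t).
\end{align*}

Let $s$ be small. By Lemma \ref{spec} for $s=0$ and continuity of the resolvent, the spectrum of $H_s$ lies in ${\rm Re}\,z>1/2$, except for one simple eigenvalue of $H_s^{(0)}$. That eigenvalue is $0$, with eigenfunction $e^{-F_s}$. As $H_s$ equals its transpose, the corresponding projection has kernel $e^{-F_s(u)-F_s(u')}/\int e^{-2F_s}$. Hence, as $t\to\infty$ and uniformly for small $s$,
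$$
\Theta_s(t)=O(e^{-t/2}),\qquad h_s(t)\to\frac{\int fe^{-2F_s}}{\int e^{-2F_s}}=-\frac{I'(s)}{2I(s)}.
$$
Now \eqref{Z} gives $\partial_s\log Z_\varepsilon(s)=I'(s)/I(s)+2h_s(\varepsilon)$. This proves the lemma for small $s$. Both sides are meromorphic on $\C$, so it holds for all $s$.
\end{proof}

\begin{lemma}\label{heat}
As $t\downarrow0$, uniformly for $s\in[0,1]$,
$$
2h_s(t)=\sum_\alpha m_\alpha\big(\log(\alpha,\alpha)-\log t-\gamma_0\big)+o(1).
$$
\end{lemma}

\begin{proof}
The last term in \eqref{H} is the derivation of the exterior algebra induced by the bounded matrix $2\Hess F_s=1+2s\Hess f$. By the Feynman-Kac formula,
$$
h_s(t)=(4\pi t)^{-n/2}\int f(u)\,\mathbb E\Big[e^{-\int_0^tV_s(u+b_\tau)d\tau}\det(1-Y)\Big]du.
$$
Here $b$ is the Brownian bridge from $0$ to $0$ on $[0,t]$ for the generator $\Delta$. The matrix $Y$ is the time-ordered exponential of $-2\Hess F_s(u+b_\tau)$, and $\det(1-Y)$ is its supertrace on the exterior algebra.

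The law of $M=t^{-1/2}\max|b_\tau|$ is independent of $t$ and has Gaussian tails. Substitute $u=t^{-1/2}y$. Since $V_s(u)=u^2/4+O(1+|u|)$, we have
$$
e^{-\int_0^tV_s(u+b_\tau)d\tau}=e^{-y^2/4}+O\big(\sqrt t\,(1+|y|+M)^2e^{-y^2/16+t^2M^2/8}\big).
$$
Next, $\Hess f(u)=O\big(\sum_\alpha(1+(\alpha,u)^2)^{-1}\big)$. So $t^{-n}\det(1-Y)$ is bounded, and
$$
t^{-n}\det(1-Y)=1+O\Big(t+(1+M^2)\sum_\alpha\frac t{t+(\alpha,y)^2}\Big).
$$
Each term of the last sum has integral $O(\sqrt t)$ against a Gaussian in $y$. Finally, $f(t^{-1/2}y)=O(1+|\log t|+|y|)$. Together these estimates give
$$
h_s(t)=(4\pi)^{-n/2}\int f(t^{-1/2}y)\,e^{-y^2/4}dy+O\big(\sqrt t\,|\log t|\big).
$$

Now $f(t^{-1/2}y)+\frac12|m|\log t=\sum m_\alpha\log\big(\sqrt t\,|(\alpha,\xi)|-i\epsilon_\alpha(\alpha,y)\big)$. The imaginary part is odd in $y$, and the real part tends to $\sum m_\alpha\log|(\alpha,y)|$ with dominated convergence. The variable $(\alpha,y)$ is normal with variance $2(\alpha,\alpha)$, so the mean of $\log|(\alpha,y)|$ is $\frac12(\log(\alpha,\alpha)-\gamma_0)$.
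\end{proof}

\begin{lemma}\label{rat}
Each $P_k(t)$ is a rational function with no finite pole other than $t=1$.
\end{lemma}

\begin{proof}
For $p\in\C^n\setminus\{0\}$ and $l\ge0$, consider
$$
q(x)=(\bar p,x)^l\prod_{(\alpha,p)\ne0}(\alpha,x)^{2m_\alpha},
$$
which does not vanish at $p$. If $(\beta,p)\ne0$, then $q$ is clearly $\beta$-quasi-invariant. If $(\beta,p)=0$, then the first factor is $s_\beta$-invariant. The product is $\beta$-quasi-invariant as well, because \eqref{adm} holds in each plane through $\beta$. So $q\in Q$.

Hence, for every $j\ge2|m|$, the quasi-invariants of degree $j$ have no common zero except the origin. We can choose $n$ of them that form a system of parameters for $\C[x]$. Then $\Omega$, and so also $\Omega_Q$, is a finitely generated module over the algebra they generate. Thus $(1-t^j)^nP_k(t)$ is a polynomial. Now use two consecutive values of $j$.
\end{proof}

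We can now finish the proof. Combining \eqref{ThG} and \eqref{Z} with Lemmas \ref{var} and \ref{heat}, we find that, as $\varepsilon\downarrow0$,
\begin{equation}\label{fin}
\exp\int_\varepsilon^\infty G(e^{-t})\frac{dt}t=\frac{Z_\varepsilon(1)}{Z_\varepsilon(0)}\sim I_C\,(e^{\gamma_0}\varepsilon)^{-|m|}\prod_\alpha(\alpha,\alpha)^{m_\alpha},
\end{equation}
where $I_C=J_\A^{-1}\ne0$ by Theorem \ref{refl}. The integral on the left is therefore $O(|\log\varepsilon|)$, so $G$ has no pole at $1$. By Lemma \ref{rat}, $G$ is a polynomial. The left-hand side of \eqref{fin} is then
$$
\prod_j\chi(\varepsilon j)^{-g_j}\sim(e^{\gamma_0}\varepsilon)^{-G(1)}\prod_jj^{-g_j}.
$$
Comparing the two asymptotics and using Corollary \ref{cor}, we obtain Theorem \ref{prod}.

\section{Macdonald-Mehta integrals -- exceptional deformed root systems}\label{secE}

We recall the exceptional systems of \cite{SV04}, combining proportional roots and identifying vectors with linear forms. All vectors of $\B$ have multiplicity $1$. In the last two cases $y$ is orthogonal to the remaining coordinates and $(y,y)=\kappa>0$. Thus $x^2=r+y^2/\kappa$, where $r$ is the squared norm in the remaining coordinates.

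\begin{itemize}
\item $D(2,1;\lambda)$. The forms $x_1,x_2,x_3$ are orthogonal, with $(x_j,x_j)=\lambda_j>0$. They make up $R_+$ and have multiplicities $m_j=\Lambda/(2\lambda_j)-1$, where $\Lambda=\sum\lambda_j$. The set $\B$ consists of $x_1\pm x_2\pm x_3$, and $N=4$.
\item $G(1,2)$. The set $R_+$ consists of the short roots $\nu$ of $G_2$, with $(\nu,\nu)=1$, the long roots, and $y$. Their multiplicities are $a=2\kappa+1$, $a'=(2\kappa-1)/3$ and $b=3(\kappa+1)/(2\kappa)$. The set $\B$ consists of $y\pm\nu$, and $N=6$.
\item $AB(1,3)$. The set $R_+$ consists of the orthonormal forms $x_1,x_2,x_3$, the forms $x_i\pm x_j$, and $y$. Their multiplicities are $a=(\kappa+1)/2$, $a'=(\kappa-1)/4$ and $b=(3-\kappa)/(2\kappa)$. The set $\B$ consists of $y\pm x_1\pm x_2\pm x_3$, and $N=8$.
\end{itemize}

These configurations are admissible. In a plane containing only $\alpha\in R_+$, $\beta$ and $s_\alpha\beta$, condition \eqref{adm} reads
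\begin{equation}\label{triple}
m_\alpha+1=\frac{(\alpha,\alpha)(\beta,\beta)}{2(\alpha,\beta)^2},
\end{equation}
which is satisfied. The only other planes that contribute are those spanned by $y$ and $\nu$ in $G(1,2)$. There the condition is $\kappa b=a-(\kappa-1)/2$, which also holds.

The integrals $J_R$ are classical \cite{Mac82}. A factor $A_1$ with root $\alpha$ contributes $(2(\alpha,\alpha))^{m_\alpha}\Gamma(m_\alpha+\frac12)/\sqrt\pi$. The factors $G_2$ and $B_3$ contribute, respectively,
\begin{gather*}
\frac{27^{a'}\,\Gamma(1+3a+3a')\Gamma(a+\frac12)\Gamma(a'+\frac12)}{2^{a+a'}\pi\,\Gamma(1+a+a')},\\
2^{-3a}\prod_{j=1}^3\frac{\Gamma(1+2a+2(j-1)a')\,\Gamma(1+ja')}{\Gamma(1+a+(j-1)a')\,\Gamma(1+a')}.
\end{gather*}

\begin{theorem}\label{exc}
For all positive values of the parameters and every chamber $C$, we have $J_\A=I_C^{-1}=c\,J_R$, where $c$ is given by
\begin{align*}
&16\,\Lambda(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3),&&D(2,1;\lambda),\\
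&9(\kappa+1)(2\kappa+1)(4\kappa+1)(4\kappa+3)^2(8\kappa+3),&&G(1,2),\\
&4608(\kappa+1)^2(\kappa+2)(\kappa+3)(2\kappa+1)(2\kappa+3)(3\kappa+1),&&AB(1,3).
\end{align*}
\end{theorem}

Rescaling $x$ by $\sqrt2$ in the first case gives \eqref{D21}.

By Theorem \ref{refl} we have to compute $c=(2^NN!)^{-1}L^NB^2$. In our coordinates $L$ is linear in $\lambda$, respectively affine in $\kappa$. So $L^jB^2$ is a polynomial of degree at most $j$ in the parameters, and we may give them any values for which the scalar product is non-degenerate. The proof of Lemma \ref{pres} remains valid whenever all $(\beta,\beta)\ne0$. Part (ii) of the next lemma is a variant of Feigin's criterion for invariant parabolic ideals \cite{Fei12}.

\begin{lemma}\label{zeros}
{\rm (i)} If $(\beta,\beta)=0$ for $\beta\in\B$, then $B$ divides $L^jB^2$ for all $j$.

{\rm (ii)} Suppose that $(\beta,\beta)\neq0$ for $\beta\in\B$. Let $U$ be a subspace spanned by vectors of $\A$, such that $\A\cap U$ does not split into two orthogonal parts, and put $X=U^\perp$. If
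$$
2\sum_{\alpha\in\A\cap U}m_\alpha=\dim U+\dim(U\cap X),
$$
then $L$ preserves the ideal of those $q\in Q$ that vanish on $X$.
\end{lemma}

\begin{proof}
(i) The sum $\sum_{\alpha\ne\alpha'}m_\alpha m_{\alpha'}(\alpha,\alpha')/\big((\alpha,x)(\alpha',x)\big)$ has no poles, by \eqref{adm} and $W$-symmetry, so it vanishes. Therefore
$$
A_m^{-1}LA_m=\Delta-\sum_\alpha\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{(\alpha,x)^2}.
$$
Comparing this with the same identity for $R_+$, we obtain $B^{-1}LB=L_R-2\sum_{\beta\in\B}(\beta,\beta)/(\beta,x)^2$. This identity is polynomial in the parameters. When $(\beta,\beta)=0$ it gives $L^jB^2=B\,L_R^jB$, and $L_R^jB$ is a polynomial because $B\in\mathcal P$.

(ii) Let $q\in Q$ vanish on $X$, and let $\mathsf H$ be its Hessian operator at a generic point $x\in X$. For $\alpha\in\A\cap U$ we have $\partial_\alpha q=(\alpha,x)q_\alpha$ with $q_\alpha$ a polynomial, whence $\mathsf H\alpha=q_\alpha(x)\alpha$. As $\mathsf H$ is symmetric and $\A\cap U$ does not split, all $q_\alpha(x)$ have a common value $h$.

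Thus $\mathsf H$ acts by $h$ on $U$, preserves $X$, and acts by $h$ on $\C^n/X\cong U^*$. Since $q|_X=0$, it maps $X$ into $U\cap X$. Hence $\Delta q(x)=h\,(\dim U+\dim(U\cap X))$.

The vector $\sum_{\alpha\notin U}m_\alpha\alpha/(\alpha,x)$ is orthogonal to $\A\cap U$, by \eqref{adm} and $W$-symmetry. So it is tangent to $X$ and contributes nothing to $Lq(x)$. We conclude that $Lq(x)=\Delta q(x)-2h\sum_{\alpha\in\A\cap U}m_\alpha=0$.
\end{proof}

Part (ii) applies to a plane as in \eqref{triple} when $m_\alpha=-1/2$. Indeed, its Gram determinant is then zero, and the condition reads $3=2+1$. In that case all $L^jB^2$ vanish on $X$.

\begin{proof}[Proof of Theorem \ref{exc}]
For $D(2,1;\lambda)$ the constant $c$ is a homogeneous quartic in $\lambda$. By (i) it vanishes when $\Lambda=0$. By (ii) it vanishes when $\lambda_i+\lambda_j=0$, since the third multiplicity is then $-1/2$. It remains to find one value.

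By Theorem \ref{refl}, $c$ is the mean of $B^2$ for the probability measure proportional to the integrand of $J_R$. At $\lambda=(1,1,1)$ the variables $z_j=x_j^2/2$ are independent standard exponentials, and $B=4\big(\sum z_j^2-2\sum_{i<j}z_iz_j\big)$. This gives $c=16\cdot24$, as required.

In the other two cases put $\rho=n/2-|m|$, so that $L(x^2)^j=4j(\rho+j-1)(x^2)^{j-1}$. One computes
\begin{align*}
-2\kappa\rho&=(4\kappa+1)(4\kappa+3),&-2\kappa(\rho+1)&=(2\kappa+1)(8\kappa+3),&&G(1,2),\\
-2\kappa\rho&=(2\kappa+3)(3\kappa+1),&-2\kappa(\rho+1)&=3(\kappa+1)(2\kappa+1),&&AB(1,3).
\end{align*}

The degree $4$ part of $Q$ is spanned by $(x^2)^2$. Indeed, modulo $(x^2)^2$ an invariant quartic is $q=p_1ry^2+p_2y^4+p_3\sum x_j^4$, with the last term absent for $G(1,2)$. Take $\beta=y+\nu$, with $\nu=x_1+x_2+x_3$ for $AB(1,3)$. On $\Pi_\beta$ we have
$$
\partial_\beta q=-2\kappa p_1r\nu+(2p_1-4\kappa p_2)\nu^3+4p_3\sum x_j^3,
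$$
which vanishes only if $p_1=p_2=p_3=0$. Consequently
$$
L^{N-2}B^2=p(\kappa)(\kappa r+y^2)^2,\qquad c={\rm const}\cdot p(\kappa)\,\kappa^2\rho(\rho+1),
$$
where $p$ is a polynomial of degree at most $N-4$.

Since $\deg B>4$, part (i) gives $p(-1)=0$ for $G(1,2)$ and $p(-3)=0$ for $AB(1,3)$. In the latter case $a=-1/2$ at $\kappa=-2$, and $a'=-1/2$ at $\kappa=-1$. The corresponding planes $X$ have one-dimensional radical, so $x^2$ is not identically zero on them. Part (ii) then gives $p(-2)=p(-1)=0$. We have shown that
\begin{align*}
c&=(\kappa+1)(2\kappa+1)(4\kappa+1)(4\kappa+3)(8\kappa+3)\,\ell(\kappa),&&G(1,2),\\
c&=(\kappa+1)^2(\kappa+2)(\kappa+3)(2\kappa+1)(2\kappa+3)(3\kappa+1)\,\ell(\kappa),&&AB(1,3),
\end{align*}
with $\deg\ell\le1$. Two further conditions determine $\ell$.

Part (ii) applies to the $y$-axis $X$ at $\kappa=-1/8$ for $G(1,2)$, and at $\kappa=1/2$ for $AB(1,3)$. There $\rho=5$ and $\rho=-10$, respectively. Since $B^2-(\kappa x^2)^N$ vanishes on this axis, we get
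$$
c=(2\kappa)^N\rho(\rho+1)\cdots(\rho+N-1).
$$
This yields $\ell(-1/8)=45/2$ for $G(1,2)$ and $\ell(1/2)=4608$ for $AB(1,3)$.

At $\kappa=1$ the system $AB(1,3)$ is $D_4$ with multiplicity $1$ and with eight roots of squared length $4$, and $J_R=1$. By \eqref{MM}, $c=2^{-12}4^8\,2!\,4!\,4!\,6!$. So $\ell(1)=4608$, and $\ell$ is constant.

For $G(1,2)$ we find the leading coefficient. In suitable polar coordinates
$$
16B=y^2(4y^2-3r)^2-r^3\sigma,\qquad\sigma=\cos^23\theta.
$$
Under the probability measure used above, the variables $y^2/(2\kappa)$, $r/2$ and $\sigma$ are independent, with laws ${\rm Gamma}(b+\frac12)$, ${\rm Gamma}(8\kappa+3)$ and ${\rm Beta}(a+\frac12,a'+\frac12)$. As $\kappa\to\infty$, the moments of $y^2/\kappa$, $r/\kappa$ and $\sigma$ tend to those of $2T$, $16$ and $3/4$, where $T$ has the law ${\rm Gamma}(2)$. Hence
$$
\kappa^{-6}c\to64\,\mathbb E\,(T^3-12T^2+36T-24)^2=64\cdot144.
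$$
So $\ell$ has slope $36$, and $\ell=9(4\kappa+3)$.
\end{proof}

\section{Concluding remarks}

Together with the evaluations in \cite{FHV13}, Theorem \ref{exc} covers all the deformed root systems of \cite{SV04}. Theorem \ref{refl} also converts each contour integral of an admissible configuration into a convergent real one.

Two extensions are not proved here. First, Lemmas \ref{var} and \ref{heat} hold for any real arrangement with real multiplicities, but we have identified the spectrum of $H_1$ only when $R$ is empty. Doing so in general should give one product formula containing both Theorem \ref{prod} and Theorem \ref{exc}. Second, \eqref{main} is an algebraic statement that makes sense for complex arrangements, whereas our proofs use the real structure.

\end{document}
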